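# A Nearly Space-Optimal Dynamic Counting Filter for Multisets with Additive Error

Claude

*Autonomous unpublished manuscript*

## Abstract

We study dynamic counting filters with additive error. Such a filter maintains a multiset of cardinality at most $n$ under any number of insertions and deletions. A query never undercounts, and it overcounts by $k$ or more with probability at most $\varepsilon$. For $k=1$, optimal constructions are known. For large $k$, the best known construction is the Count-Min sketch, which takes $O(\frac nk\log\frac1\varepsilon\cdot\log k)$ bits.

We show that this product can be replaced, up to a doubly logarithmic factor, by a sum. Our filter takes $O(\frac nk(\log\frac1\varepsilon+\log k\cdot\log\log\frac1\varepsilon))$ bits in expectation, plus a hash seed. We prove that $\Omega(\frac nk(\log\frac1\varepsilon+\log k))$ bits are necessary. We also prove that Count-Min is optimal among filters whose state is a function of the current multiset, so no linear sketch matches our bound. The main technical component is a search that identifies a frequent key while its multiplicity grows, and that recovers from interference by keys that are inserted and later deleted.

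We obtain the filter from a dictionary whose error is always smaller than $k$. We also give a deterministic dictionary whose space is linear in $n/k$ up to logarithmic factors.

## 1 Introduction

We consider the problem of answering multiplicity queries in a dynamic multiset. As in the work of Bercea and Even [3], a bound $n$ on the cardinality of the multiset is known in advance. The number of insertions and deletions is not bounded.

A counting filter saves space by returning a count that is occasionally too large. If it must return the exact count with probability $1-\varepsilon$, then $\Theta(n\log(1/\varepsilon))$ bits are necessary and sufficient, and constant time per operation is possible [3, 5]. Many applications of counting filters, such as detecting frequent items, cannot afford even one bit per element. They tolerate an additive error smaller than some $k$, which we call the *slack*. The natural unit of space is then $N=\lceil n/k\rceil$.

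The standard solution is an array of counters addressed by several hash functions, as in the Spectral Bloom filter [7] and the Count-Min sketch [8]. It keeps $O(N\log(1/\varepsilon))$ counters of about $\log k$ bits each. Without deletions, $O(N)$ counters suffice [19]. The extra logarithmic factor is commonly regarded as the price of deletions, and it is unavoidable when the error must be proportional to the *current* cardinality [14].

In this paper, we show that for multisets of bounded cardinality this price is at most doubly logarithmic. Suppose that $k=\alpha n=n^{\Omega(1)}$ and that $1/\varepsilon$ and the size of the universe are polynomial in $n$. The bounds are then as follows.

| | Space in bits | Time per operation |
|---|---|---|
| Count-Min [8] | $O(\alpha^{-1}\log^2 n)$ | $O(\log n)$ |
| This paper (in expectation) | $O(\alpha^{-1}\log n\log\log n)$ | $O(\log\log n)$ |
| Every filter | $\Omega(\alpha^{-1}\log n)$ | |
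| Every linear filter | $\Omega(\alpha^{-1}\log^2 n)$ | |

### 1.1 Results

The universe has size $u\ge4N$, where $u$ is a power of two. Let $R$ be the power of two in $[N,2N)$, and let
$$L=\log(u/R),\qquad K=\log(2k).$$
All logarithms are binary.

**Theorem 1 (dictionary with slack).** For all $1\le k\le n$, there is a data structure for dynamic multisets of cardinality at most $n$ with the following guarantees.

1. For every outcome of its random choices, every query overcounts by at least $0$ and by less than $k$.
2. At any point of any fixed sequence of operations, its expected space is $O(N(L+K\log 2L))$ bits.
3. It has a word RAM implementation with $O(N\log 2L)$ expected words and $O(\log 2L)$ expected time per operation.

The dictionary can also list all keys of multiplicity at least $k$.

The construction starts from a deterministic forest of counters, in which a frequent key occupies a path of $L$ counters. To avoid this cost, we learn the identity of the key while it receives its first $k/10$ copies, and count its later copies separately. Each stage of the search reads more bits of the hashed key from one weighted sum. Knowing these bits excludes most other keys from the next sum, which therefore reveals more bits. Hence $O(\log L)$ stages suffice.

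Other keys may derail a search arbitrarily often. We therefore let each stage exist exactly while a counter is above a threshold. The surviving stages were created at the *last* crossings of their thresholds. These crossings can be controlled at times that do not depend on the hash functions (Claim 10).

The fingerprinting reduction of Carter *et al.* [5] gives a filter.

**Corollary 2 (counting filter with slack).** Let $0<\varepsilon<1$ and $E=\log(2/\varepsilon)$. There is a counting filter with slack $k$ and error probability $\varepsilon$ whose expected space is $O(N(E+K\log 2E)+\log u)$ bits. It has a word RAM implementation with $O(N\log 2E)$ expected words and $O(\log 2E)$ expected time per operation.

A filter is *history-independent* if its state is determined by its random string and the current multiset. Linear sketches have this property.

**Theorem 3 (lower bounds).** Let $\varepsilon\le1/20$, $n\ge50k$ and $u\ge2N/\varepsilon$. Consider a counting filter with slack $k$ and error probability $\varepsilon$ that supports sequences of $O(nk)$ operations.

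1. Its expected space is $\Omega(N(\log(1/\varepsilon)+K))$ bits.
2. If it is history-independent, its expected space is $\Omega(NK\log(1/\varepsilon))$ bits.

Thus, apart from the seed, Corollary 2 is within a factor $O(\log(2\min\{E,K\}))$ of optimal. It is optimal up to a constant factor when $E\ge K\log 2K$ or $E=O(1)$. We do not close the remaining gap, and we do not determine leading constants.

We also give a deterministic version and a version with fixed memory.

**Theorem 4 (deterministic dictionary).** If $k\ge2L$, there is a deterministic dictionary with slack $k$ that uses $O(NLK)$ bits. In a representation of $O(NL)$ words, updates and multiplicity queries take $O(L)$ time. It also answers rank queries with error smaller than $k$.

**Theorem 5 (fixed memory).** Let $k\ge100L$ and let $\lambda\ge3$ be an integer. There is a dictionary with slack $k$ that is allocated
$$O\big(N(L+K\log(\lambda L))+\lambda^2LK+\lambda\log u\big)$$
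bits, and that overflows during $T$ operations with probability at most $2NT\,2^{-\lambda}$.

If $u$ and $T$ are polynomial in $n$ and $N\ge\log^3n$, then $O(N(L+K\log\log n))$ bits suffice with high probability.

### 1.2 Related Work

The case $k=1$ is well understood. Following [3], Bender *et al.* [2] reduced the redundancy of constant-time filters, and Kuszmaul, Liang and Zhou [16] proved that fingerprint filters are optimal for $\varepsilon=o(1)$. Blelloch *et al.* [4] store the fingerprint multiset near its entropy when $\varepsilon$ is constant. All these structures use $\Omega(n)$ bits.

For streams with deletions, Jowhari, Sağlam and Tardos [14] proved an $\Omega(\alpha^{-1}\log^2n)$ bound for finding heavy hitters. Ganguly [10] proved that deterministic frequency estimation needs space quadratic in $1/\alpha$. Both bounds measure the error against the final norm of the input, which may be much smaller than earlier norms. They do not apply here.

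The bounded-deletion model [13, 22] allows smaller structures, but it limits the total number of deletions, which we do not. Error relative to the largest value attained so far was used in [6] for other statistics in resettable streams. Kallaugher and Price [15] separated streaming from linear sketching for bounded streams, using triangle problems. Our results give such a separation for multiplicity queries.

Our counting forest is the q-digest of Shrivastava *et al.* [21], in the eager form of Gupta, Singhal and Wu [11], extended by a rule for deletions. Those structures are for insertions only, where [11] achieves $O(N(L+K))$ bits. Reading a growing number of bits from successive weighted sums is the idea of the adaptive sparse recovery algorithm of Indyk, Price and Woodruff [12]. That algorithm measures one fixed vector in several rounds, whereas we see every update only once.

Our lower bounds use geometrically growing multiplicities, as in [14]. They also accumulate differences between indistinguishable update sequences, in the spirit of [10, 17].

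### 1.3 Paper Organization

Sec. 2 fixes the model. Sec. 3 presents counting forests, proves Theorem 4, and handles small slack. Sec. 4 completes the proof of Theorem 1. Theorem 5 is proved in Sec. 5, Corollary 2 in Sec. 6, and Theorem 3 in Sec. 7.

## 2 Preliminaries

### 2.1 Notation and Definitions

Let $f_t(x)$ denote the multiplicity of the key $x$ after $t$ updates, and let $f_t(V)=\sum_{x\in V}f_t(x)$. We call $f_t(V)$ the *mass* of $V$. Initially the multiset is empty. An update inserts one copy of a key or deletes one existing copy. The total mass never exceeds $n$.

**Definition 6 (slack).** A *dictionary with slack $k$* always answers $\mathsf{count}(x)$ with a value in $[f_t(x),f_t(x)+k)$. A *counting filter with slack $k$ and error probability $\varepsilon$* always answers with a value that is at least $f_t(x)$. For every fixed sequence and query, its answer is at least $f_t(x)+k$ with probability at most $\varepsilon$.

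### 2.2 The Model

**Space.** The sequence of operations does not depend on the random choices. Space in bits is the length of a prefix-free encoding of the state between operations. Our upper bounds include the hash seeds. Our lower bounds allow a free read-only random string, given which all operations are deterministic.

An integer $c$ has a self-delimiting encoding of $O(1+\log(1+|c|))=O(K+|c|/k)$ bits.

**Time.** Time bounds refer to a representation with pointers and words of $\Theta(\log u+\log n)$ bits. Integer and finite-field arithmetic on words takes constant time.

**Hash Functions.** We permute the universe, starting with a Feistel round as in [1, 3]. Write a key as $x=(x',x'')$, where $x'$ has $\log R$ bits and $x''$ has $L$ bits. Let $h$ be a $\lambda$-wise independent function from $L$ bits to $\log R$ bits. We take $\lambda=3$ except in Sec. 5.

The *root* of $x$ is $r=x'\oplus h(x'')$. Its *position* is $\mu_rx''\bmod2^L$, where the $\mu_r$ are independent random odd $L$-bit numbers. The seeds take $O(NL+\lambda\log u)$ bits.

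A *node of level $d$* is the set of keys with a given root and given $d$ leading bits of the position. The nodes form $R$ complete binary trees, and nodes of level $L$ are single keys. We use two facts.

- **(H1)** Distinct keys with the same $x''$ have different roots. The roots of any $\lambda$ keys with distinct values of $x''$ are independent and uniform.
- **(H2)** Given $h$, two distinct keys with the same root lie in the same node of level $d$ with probability at most $2^{1-d}$. This is the multiply-shift bound of [9].

## 3 Counting Forests

### 3.1 The Deterministic Dictionary

Consider a forest whose nodes are sets of keys, such that the roots partition the universe and the children of a node partition it. Each internal node has a positive integer *capacity*. Leaves have unlimited capacity.

A *counting forest* stores a count $a(v)$ at each node $v$. A node is *full* if its count equals its capacity, and *empty* if its count is zero.

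**Invariant 7.**

1. The copies in the multiset can be assigned to nodes that contain their keys, so that each node $v$ receives $a(v)$ copies and no capacity is exceeded.
2. The parent of a nonempty node is full.

The assignment itself is not stored.

To insert $x$, increment the highest non-full node that contains $x$.

To delete $x$, decrement the lowest nonempty node $v$ that contains $x$. Then, as long as $v$ has a nonempty child, move one unit from such a child to $v$ and replace $v$ by that child.

**Claim 8.** Both operations preserve Invariant 7. Consequently, every leaf $v$ satisfies
$$a(v)\le f_t(v)\le\sum_{w\supseteq v}a(w).\tag{1}$$

*Proof.* The claim is immediate for insertions. Consider a deletion of $x$. Some copy of $x$ is assigned to $v$ or to an ancestor $w$ of $v$. In the second case, exchange it with a copy assigned to $v$. This is allowed because $v\subseteq w$. Now remove that copy of $x$.

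Moving a copy from a child to its parent preserves the first part of the invariant. At the end, only one node has a smaller count than before, and it has no nonempty child. Hence the second part holds too. Inequality (1) follows from the first part. ∎

When the leaves are single keys, we answer a query with the right-hand side of (1). The overcount is at most the sum of the capacities on the path of the key.

In a binary forest, each full node has at most two nonempty children. The nonempty nodes form subtrees that contain their roots, so their shape takes $O(1)$ bits per root and per nonempty node. Therefore, a binary counting forest with $R$ roots and $X$ nonempty nodes takes $O((N+X)K)$ bits.

*Proof of Theorem 4.* Use $R$ binary trees of depth $L$ on the unpermuted universe. Give each internal node capacity $\lfloor(k-1)/L\rfloor\ge k/(2L)$. The overcount is smaller than $k$. There are at most $2NL$ full nodes, which gives the space bound. Each operation follows one downward path.

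To estimate the number of copies with key at most $x$, add the counts of all nodes whose smallest key is at most $x$. This counts all the required copies. Any other counted copy is assigned to an internal node that contains $x$, and there are fewer than $k$ of those. ∎

### 3.2 Small Slack

We next prove Theorem 1 for $k<100L$. Fix a constant $k_0$ such that $\lceil2\log k\rceil<k/100$ for all $k\ge k_0$. If $k<k_0$, store the multiset exactly. This takes $O(n\log(2+u/n))=O(NL)$ bits, or $O(N)$ words with constant expected time.

Otherwise, let $H=\lceil2\log k\rceil$, so that $H<L$. Use a counting forest on the permuted universe. Levels $0,\dots,H-1$ have capacity $\lfloor k/(4H)\rfloor$, and level $H$ has capacity $\lfloor k/2\rfloor$. The children of a node of level $H$ are its individual keys, and the nonempty ones are kept in a list. The overcount is smaller than $k$.

Levels $0,\dots,H$ contain $O(NH)$ nonempty nodes. They take $O(NK^2)=O(NL)$ bits, because $K=O(\log L)$.

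The leaf of $x$ is nonempty only if $f_t(x)>k/2$ or another present key shares its parent. By (H1) and (H2), the expected number of other present keys in that parent is at most $(n/R)2^{1-H}\le2/k$. Hence the expected number of nonempty leaves is at most $4N$, and together they take $O(N(L+K))$ expected bits. An operation visits $O(H)=O(\log L)$ nodes and scans a list of constant expected length.

## 4 The Dictionary for Large Slack

From now on $k\ge100L$. Let $D$ be the least positive integer for which
$$\beta:=2^{23}D^32^{-D/2}\le(\lambda L)^{-2}.$$
Then $46+4\log L\le D=O(\log(\lambda L))$. If $D\ge L$, Theorem 4 already gives the bounds of Theorems 1 and 5. We therefore assume $D<L$.

Nodes of level $D$ are called *cells*. Define
$$\tau=\Big\lfloor\frac{k}{100D}\Big\rfloor\ge\frac{k}{200D},\qquad\theta_0=\Big\lfloor\frac k{100}\Big\rfloor,\qquad\theta_j=\tau\quad(j\ge1).$$
Let $d_0=D$ and $d_{j+1}=\min\{L,\ d_j+\lfloor d_j/4\rfloor\}$. Let $J$ be the first index with $d_J=L$. Every step except the last multiplies $d_j$ by at least $6/5$, so $J\le4\log L+1\le D$.

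For $j<J$, a node of level $d_j$ splits into $F_j=2^{d_{j+1}-d_j}\le2^{d_j/4}$ nodes of level $d_{j+1}$. Number them from $0$ to $F_j-1$, and let $\iota_j(x)$ be the number of the one that contains $x$.

The dictionary consists of a *gate*, a collection of *searches*, and a *main forest*.

### 4.1 The Gate and the Searches

**The Gate.** The gate is a counting forest for the whole multiset. Its leaves are the cells, and its internal nodes have capacity $\tau$. A cell is *open* if its count in the gate is positive. By (1), a cell of mass greater than $D\tau$ is open, and a cell that has just opened has mass at most $D\tau+1$.

**Searches.** Each open cell runs a search, which is a stack of *stages*. Stage $j$ has a *window* $W_j$, which is a node of level $d_j$. Stage $0$ is created when the cell opens, and its window is the cell. The whole search is discarded when the cell closes.

A stage $j<J$ obeys three rules.

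1. It keeps a counter $c_j$, equal to the change in the mass of $W_j$ since the stage was created.
2. While $c_j\ge\theta_j$, it keeps a weighted sum $m_j$. The sum is created with value $0$ when $c_j$ rises to $\theta_j$, and is discarded when $c_j$ falls below $\theta_j$. In between, inserting $x\in W_j$ adds $\iota_j(x)$ to it, and deleting $x\in W_j$ subtracts $\iota_j(x)$.
3. Stage $j+1$ exists while $c_j\ge2\theta_j$. It is created when $c_j$ rises to $2\theta_j$. Its window is the part of $W_j$ whose number is nearest to $m_j/\theta_j$ at that moment. When $c_j$ falls below $2\theta_j$, all later stages are discarded.

The window of stage $J$ is a single key. This stage keeps a nonnegative counter for that key, called its *buffer*, which starts at zero.

**Observation 9.** Let $b_j$ be the mass of $W_j$ when stage $j$ was created. Then $b_j\le k/10$, and $b_j+2\theta_j\le k/10$ for $j<J$.

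*Proof.* We have $b_0\le D\tau+1$. Since $W_{j+1}\subseteq W_j$, we have $b_{j+1}\le b_j+2\theta_j$. All the stated quantities are thus at most $D\tau+1+2\theta_0+2J\tau\le6k/100$. ∎

### 4.2 The Main Forest

Let $g_t(x)$ be $f_t(x)$ minus the buffer of $x$, if $x$ has one. The main forest is a binary counting forest for the multiset $g_t$. Its leaves are single keys, and its capacities are as follows.

| Levels | Capacity |
|---|---|
| $0,\dots,D-1$ | $\tau$ |
| $D$ | $\lfloor k/4\rfloor$ |
| $D+1,\dots,L-1$ | $\lfloor k/(4L)\rfloor$ |

An update to $x$ is processed in three steps.

1. Apply the update to the gate.
2. If $x$ has a buffer, an insertion increments it, and a deletion decrements it provided that it is positive. In every other case, apply the update to the main forest.
3. Update the existing $c_j$ and $m_j$ whose windows contain $x$. Then create and discard stages and sums as the rules require. If a buffer is discarded, insert its copies into the main forest.

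A query adds the buffer of $x$, if any, to the answer of the main forest. The capacities on a path sum to less than $k$. By Claim 8, the answer lies in $[f_t(x),f_t(x)+k)$, whatever the searches do. This proves part 1 of Theorem 1. It also shows that every key of multiplicity at least $k$ has a buffer or a nonempty leaf, so all such keys can be listed.

### 4.3 Analysis of a Search

Fix a time $t$ and a key $y$ with $f_t(y)>k/10$. For an integer $i\in[0,k/10]$, let $t(i)$ be the last time, up to $t$, at which the multiplicity of $y$ equals $i$. This time exists because multiplicities change by one. It depends only on the sequence of operations. Throughout $(t(i),t]$, the multiplicity of $y$ exceeds $i$.

Let $V_j$ be the node of level $d_j$ that contains $y$, and let $\nu_j=\lceil\tau/(8F_j)\rceil$. We call $y$ *lucky* if, for every $j<J$ and every multiple $i$ of $\nu_j$ in $[0,k/10]$,
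$$f_{t(i)}(V_j\setminus\{y\})<\nu_j.\tag{2}$$
No condition is placed on any other time.

**Claim 10.** If $y$ is lucky, then $g_t(y)\le k/10$.

*Proof.* We show by induction on $j$ that, at time $t$, the search in the cell of $y$ has a stage $j$ with window $V_j$. This holds for $j=0$ because $f_t(y)>D\tau$.

Suppose that it holds for some $j<J$. Let $t_j$ be the time at which this stage was created. It exists throughout $[t_j,t]$, and during that interval $c_j$ equals the mass of $V_j$ minus $b_j$.

Let $B$ be either $b_j+\theta_j$ or $b_j+2\theta_j$. By Observation 9, $B\le k/10<f_t(V_j)$. Let $s_B$ be the last time, up to $t$, at which the mass of $V_j$ rises from $B-1$ to $B$. Then $s_B>t_j$, and the mass is at least $B$ throughout $[s_B,t]$. We first prove that
$$f_{s_B}(V_j\setminus\{y\})\le2\nu_j-2.\tag{3}$$

Let $i$ be the largest multiple of $\nu_j$ with $i\le B-\nu_j$. It is nonnegative because $B\ge\tau\ge\nu_j$. By (2), the mass of $V_j$ at time $t(i)$ is smaller than $i+\nu_j\le B$. Hence $t(i)<s_B$. It follows that
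$$f_{s_B}(y)\ge i+1\ge B-2\nu_j+2.$$
Since $f_{s_B}(V_j)=B$, this proves (3).

Let $s<s'$ be the times $s_B$ for the two values of $B$. The sum $m_j$ that exists at time $t$ was created at time $s$. Stage $j+1$ exists at time $t$ and was created at time $s'$. Between $s$ and $s'$, the mass of $V_j$ increased by exactly $\theta_j$. Therefore, at time $s'$,
$$m_j-\theta_j\,\iota_j(y)=\sum_{x\in V_j\setminus\{y\}}\big(\iota_j(x)-\iota_j(y)\big)\big(f_{s'}(x)-f_s(x)\big).$$
By (3), the right-hand side has absolute value at most $F_j(4\nu_j-4)<\tau/2\le\theta_j/2$. The number nearest to $m_j/\theta_j$ is thus $\iota_j(y)$. Hence $W_{j+1}=V_{j+1}$, which completes the induction.

We conclude that $y$ has a buffer at time $t$. When this buffer was created, $y$ had at most $b_J\le k/10$ copies. Every later insertion of $y$ went to the buffer, so $g(y)$ has not increased since then. ∎

### 4.4 Spill Analysis

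A cell *spills* if the main forest has a nonempty node strictly below it. Define the *weight* of a key by $w_s(x)=\min\{f_s(x),k\}/k$. At any time, the weights sum to at most $n/k\le R$.

Let $\ell_s(y)$ be the total weight at time $s$ of the keys other than $y$ that have the same root as $y$. It depends only on $h$ and the sequence of operations. By (H1), $\mathbb E[\ell_s(y)]\le1$.

**Claim 11.** For every key $y$ and time $t$,
$$\Pr[\text{the cell of }y\text{ spills at time }t\mid h]\le\beta\,\bar\ell_t(y).$$
Here $\bar\ell_t(y)$ is a convex combination of the values $\ell_s(y)$, $s\le t$, whose coefficients depend only on the sequence of operations.

*Proof.* Fix a level $d$, a time $s$ and a number $0<\nu\le k$. Suppose that the other keys in the level-$d$ node of $y$ have mass at least $\nu$ at time $s$. Then they have weight at least $\nu/k$. By (H2) and Markov's inequality, this has conditional probability at most
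$$(k/\nu)\,2^{1-d}\,\ell_s(y).\tag{4}$$

A spilling cell is full in the main forest, so its mass under $g_t$ is at least $\lfloor k/4\rfloor>k/5$. By Claim 10, one of two events must then occur.

- The other keys in the cell have mass greater than $k/10$ at time $t$.
- We have $f_t(y)>k/10$, and $y$ is not lucky.

By (4), the first event has probability at most $20\cdot2^{-D}\ell_t(y)$. For the second event, we apply (4) to each condition in (2). For a given $j$, there are at most $k/\nu_j$ conditions, and
$$k/\nu_j\le8F_jk/\tau\le1600D\cdot2^{d_j/4}.$$
Their coefficients in (4) sum to at most
$$2(k/\nu_j)^22^{-d_j}\le2(1600D)^22^{-D/2}.$$
Since $J\le D$, all the coefficients together sum to at most $2D(1600D)^22^{-D/2}+20\cdot2^{-D}\le\beta$. Increasing them so that they sum to exactly $\beta$ proves the claim. ∎

Let $Z_r$ be the number of nonempty nodes of the main forest that lie below level $D$ in the tree of root $r$, at time $t$.

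Each of these nodes has a full parent that lies in a spilling cell or is that cell. Such a parent holds at least $k/(8L)$ copies. A key $y$ has at most $k\,w_t(y)$ copies assigned to internal nodes, because the capacities on its path sum to less than $k$. Hence
$$Z_r\le16L\sum_{y\text{ with root }r}w_t(y)\cdot\mathbf 1[\text{the cell of }y\text{ spills}].\tag{5}$$
By Claim 11,
$$\mathbb E[Z_r\mid h]\le16L\beta\sum_{y\text{ with root }r}w_t(y)\,\bar\ell_t(y).\tag{6}$$
Summing over the roots gives $\mathbb E[\sum_rZ_r]\le16L\beta R=O(N)$.

### 4.5 Space and Time Analysis

**Space.** The gate and levels $0,\dots,D$ of the main forest have $O(R+n/\tau)=O(ND)$ nonempty nodes. In particular, there are $O(ND)$ open cells.

Consider the search in a cell $C$. By Observation 9, $|c_j|\le k+f_t(C)$ and $|m_j|\le F_j(k+f_t(C))$. The buffer is at most $f_t(C)$. The counters $c_0$ of all open cells thus take $O(NDK)$ bits.

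A search stores anything beyond $c_0$ only if $c_0\ge\theta_0\ge k/200$. This holds in at most $200N$ cells. The window $W_{j+1}$ is described relative to $W_j$ by $\log F_j$ bits, and $\sum_j\log F_j\le L$. Each such search therefore takes
$$O\big(J(K+f_t(C)/k)+L\big)$$
bits. The masses $f_t(C)$ sum to at most $n$. Including the seeds, the total space is
$$O\Big(NDK+NL+\lambda\log u+K\sum_rZ_r\Big)\tag{7}$$
bits. For $\lambda=3$, we have $D=O(\log2L)$ and $\log u=O(NL)$. This proves part 2 of Theorem 1.

**Time.** Storing each nonempty node and each stage as a record takes $O(ND+\sum_rZ_r)$ words.

An operation on $x$ touches only the root $r$ of $x$. It changes at most two searches: the one in the cell of $x$, and one in a cell that closes. The copies of a discarded buffer are inserted in a single downward pass. The operation therefore takes $O(L)$ time in the worst case. It takes $O(D)$ time if $Z_r=0$ both before and after it.

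We bound $\mathbb E[Z_r]$ for this root using (6). The key $y=x$ contributes at most $1$ to the expected sum. Any other key $y$ has root $r$ with probability at most $1/R$. Conditioned on this event, $\mathbb E[\ell_s(y)]\le2$: the key $x$ contributes at most $1$, and so do all the remaining keys together, by (H1).

Hence $\Pr[Z_r>0]\le\mathbb E[Z_r]\le48L\beta$. The expected time is $O(D+L^2\beta)=O(D)$. This completes the proof of Theorem 1. ∎

## 5 Fixed Memory

We prove Theorem 5 by using the construction of Sec. 4 with the given $\lambda$. By (7), it suffices to show that $\sum_rZ_r=O(N+\lambda^2L)$ at all $T$ times.

Fix a root and a time. For each $L$-bit string $z$, exactly one key with $x''=z$ has this root. Let $Y_z\in[0,1]$ be its weight. The $Y_z$ are $\lambda$-wise independent, and their expectations sum to at most $1$.

We use the moment method of [20]. The $\lambda$-th elementary symmetric polynomial of the $Y_z$ has expectation at most $1/\lambda!$. If $\sum_zY_z\ge2\lambda$, its value is at least $\binom{2\lambda}{\lambda}\ge2^\lambda$. Hence, except with probability $RT2^{-\lambda}$, every root has weight smaller than $2\lambda$ at all times.

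Fix an $h$ with this property, and fix a time. The variable $Z_r$ depends only on $\mu_r$, so the $Z_r$ are independent. By (5), $Z_r\le32L\lambda$. By (6),
$$\mathbb E[Z_r\mid h]\le16L\beta(2\lambda)^2\le64/L\le2.$$

By Chernoff's bound, a sum of independent variables in $[0,M]$ reaches a value $s$ that is at least six times its mean with probability at most $2^{-s/M}$. Thus $\sum_rZ_r<12R+32L\lambda^2$, except with probability $2^{-\lambda}$. A union bound over the times gives an overflow probability of at most $(R+1)T2^{-\lambda}\le2NT2^{-\lambda}$. ∎

## 6 The Counting Filter

Let $u'$ be the smallest power of two that is at least $8N/\varepsilon$. Map keys to $u'$ fingerprints by a pairwise independent function. Store the multiset of fingerprints in the dictionary of Theorem 1 with slack $\lceil k/2\rceil$. Its parameter $L$ is at most $\log(16/\varepsilon)=O(E)$.

The filter never undercounts. The dictionary overcounts a fingerprint by less than $k/2$. The other keys with the fingerprint of $x$ have expected mass at most $n/u'$, so their mass reaches $k/2$ with probability at most $\varepsilon$. The fingerprint function adds $O(\log u+\log u')$ bits. This proves Corollary 2. ∎

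## 7 Lower Bounds

Let $M$ bound the expected space. Given the random string, the state reached on any random sequence of operations has entropy at most $M$.

### 7.1 The Dependence on the Error Probability

Let $m=\lfloor n/(4k)\rfloor$. Fix $m$ disjoint groups of $q=\lfloor u/m\rfloor\ge1/\varepsilon$ keys each. A *random transversal* contains one independent uniform key from each group.

**Observation 12.** Let $X$ be a random transversal that is independent of a variable $\Gamma$. Let $A\supseteq X$ be a set determined by $\Gamma$ and a variable $W$. Suppose that $\Pr[z\in A\setminus X]\le\varepsilon$ for every key $z$. Then $I(X;W\mid\Gamma)\ge m\log(1/(2\varepsilon))$.

*Proof.* The expected number of keys of $A$ in each group is at most $1+\varepsilon q\le2\varepsilon q$. By Jensen's inequality, $H(X\mid W,\Gamma)\le m\log(2\varepsilon q)$. On the other hand, $H(X\mid\Gamma)=m\log q$. ∎

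Insert $k$ copies of each key of a random transversal, and let $A$ be the set of keys whose answer is at least $k$. Observation 12 gives $M=\Omega(N\log(1/\varepsilon))$ for every filter.

*Proof of Theorem 3, part 2.* Let $S=\lfloor\log_4k\rfloor+1$, and let $X_0,\dots,X_{S-1}$ be independent random transversals. Let $\phi_j$ be the multiset $\sum_{i\le j}4^iX_i$. Write $s(\phi)$ for the state of a multiset $\phi$, and let $\Gamma_j$ consist of the random string and $X_{j+1},\dots,X_{S-1}$. By the chain rule,
$$M\ge\sum_jI\big(X_j;\ s(\phi_{S-1})\mid\Gamma_j\big).$$

Given $\Gamma_j$, we obtain $s(\phi_j)$ from $s(\phi_{S-1})$ by deletions. Let $A_j$ consist of the keys $z$ for which some multiset $\phi'$ has the same cardinality and state as $\phi_j$, and satisfies $\phi'(z)\ge4^j$. Then $X_j\subseteq A_j$.

Suppose that $z\in A_j\setminus X_j$, with witness $\phi'$. Let $c=\lceil2k/4^j\rceil$, so that $2k\le c4^j\le3k$. The multiset $c\phi_j$ has cardinality at most $4km\le n$.

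Inserting the same multiset into equal states gives equal states. We may therefore replace the $c$ copies of $\phi_j$ by $\phi'$ one at a time, and conclude that $s(c\phi_j)=s(c\phi')$. In this state, the answer for $z$ is at least $c4^j$. The multiplicity of $z$ in $c\phi_j$ is smaller than $c4^j/3$. So the filter overcounts $z$ by more than $k$ on the input $c\phi_j$, which has probability at most $\varepsilon$.

Observation 12 now applies to every $j$, and $M\ge Sm\log(1/(2\varepsilon))$. ∎

### 7.2 The Dependence on the Slack

It remains to prove that $M=\Omega(NK)$ for every filter. We use Marton's inequality [18]: a distribution on $\{0,1\}^m$ with entropy $m-\Delta$ bits can be coupled with a uniform string so that their expected Hamming distance is at most $\sqrt{m\Delta\ln2/2}$.

**Claim 13.** Let $m=\lfloor n/(42k)\rfloor$ and $S=\lfloor\log_8k\rfloor+1$. Then $M>mS/200$.

*Proof.* Assume that $M\le mS/200$. We use $m$ fixed keys and view multisets as vectors of length $m$.

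*The real sequence.* First insert $21k$ copies of each key. Then perform rounds. In each round, choose independent uniform vectors $e_0,\dots,e_{S-1}\in\{0,1\}^m$. Insert the multiset $P=\sum_j8^je_j$ in a fixed order, and then delete it.

Fix a round. Let $\Gamma$ consist of the random string and the state at the start of the round. Let $s$ be the state after inserting $P$. By the chain rule, there is an index $j$ with
$$I(e_j;s\mid\Gamma,e_{j+1},\dots,e_{S-1})\le m/200.\tag{8}$$
Call $8^j$ the *scale* of the round. It is a fixed number in $[1,k]$. Stop after the first round at which the sum $Q$ of the scales reaches $16k$. Then $16k\le Q<17k$, and the sequence has $O(nk)$ operations.

*The shadow sequence.* Choose an independent uniform $\sigma\in\{0,1\}^m$, the same for all rounds. In a round of scale $8^j$, let $e'$ be a point nearest to $\sigma$ in the support of $e_j$ conditioned on $\Gamma,e_{j+1},\dots,e_{S-1}$ and $s$. By (8), Marton's inequality and concavity, the expected Hamming distance between $e'$ and $\sigma$ is at most $m/20$.

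By the choice of $e'$, there is a multiset $P'$ that has the same higher digits as $P$, has digit $e'$ at index $j$, and leads from the starting state of the round to $s$. The shadow sequence inserts $P'$ and then deletes $P$. It therefore ends every round in the same state as the real sequence.

The digits below $j$ contribute less than $8^j/7$ to each coordinate. Hence
$$|P'_i-P_i|\le\tfrac87\,8^j,\qquad P'_i-P_i\ge8^j\big(e'_i-(e_j)_i-\tfrac17\big).\tag{9}$$
After any round, the shadow multiplicities differ from $21k$ by at most $8Q/7<19.5k$. They are thus nonnegative, and they stay below $42k$ during a round. So the shadow sequence is legal.

*The drift.* Let $\delta_i$ be the sum of $P'_i-P_i$ over all rounds. We sum (9) over the coordinates with $\sigma_i=1$. In expectation there are $m/2$ such coordinates. Of these, at most $m/20$ have $e'_i=0$, and $m/4$ have $(e_j)_i=1$. Therefore
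$$\mathbb E\Big[\sum_{i:\sigma_i=1}\delta_i\Big]\ge Qm\Big(\frac12-\frac1{20}-\frac14-\frac1{14}\Big)\ge\frac{Qm}{8}.$$

The filter never undercounts on the shadow sequence, so its final answer for key $i$ is at least $21k+\delta_i$. On the real sequence, the multiplicity of that key is $21k$. Hence $\Pr[\delta_i\ge k]\le\varepsilon\le1/20$, and
$$\mathbb E[\max\{\delta_i,0\}]\le k+\frac1{20}\cdot\frac{8Q}{7}.$$
The two estimates give $Q/8\le k+2Q/35$, so $Q<15k$. This contradicts $Q\ge16k$. ∎

Together with Sec. 7.1, this completes the proof of Theorem 3.
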